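# The Magnus force on finite-size particles: a derivation from the Gross–Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Particles trapped on quantised vortices are often modelled as point masses driven by the Magnus force, a model supported mainly by simulations. We derive this model, together with its finite-size corrections, from the two-dimensional Gross–Pitaevskii (GP) equation coupled to Newtonian particles. For any number of particles, with any quantised circulations of zero sum, we prove that the GP trajectories follow an explicit system of ordinary differential equations. The error in position is of order $\xi^2$, where $\xi$ is the healing length in units of the particle size. The particles may be soft or hard and need not be far apart. We also obtain the exact added mass, which for a soft particle is strictly less than the displaced mass.

## I. Introduction

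Quantised vortices in superfluid helium are made visible by particles that become trapped on their cores [1]. A particle has mass and size, so it alters the motion that it is meant to record. This can be studied by coupling the GP equation to moving potentials that obey Newton's law [2].

Griffin, Nazarenko, Shukla and Brachet [3] proposed a Magnus force model (MFM) for this system in two dimensions, and found good agreement with GP simulations. Their model rests on three assumptions: the vortices stay on the particles, the ambient flow is uniform across each particle, and the added mass equals the displaced mass. Related models describe particles near and on vortex lines [4] and vortices with filled cores [5]. The backflow contribution to the vortex mass has also been calculated for particular core profiles [6]. These treatments come without error estimates.

Rigorous results exist for neighbouring problems. Free GP vortices obey first-order, inertia-free equations as $\xi\to0$ [7], and the GP flow over a fixed background density has an anelastic limit [8]. The Magnus law for solid bodies has been derived from the Euler equations [9]. A conditional low Mach number limit is known for a body in a viscous compressible fluid [10]. We know of no earlier proof that leads from the coupled GP system to a force law for particles carrying circulation.

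In this work we give such a proof, and it uses none of the three assumptions. The limiting system, which we call the finite-size Magnus force model (FMFM), contains all multipole interactions between the particles. We show that it reproduces the GP trajectories up to $O(\xi^2)$, the order of the squared Mach number. The MFM is its leading term at large separation.

Several of our tools are borrowed. We combine energy conservation with a local momentum balance as in Ref. [7], factor out the density profile as in Ref. [11], and remove sound by integrating by parts in time, as is usual in low Mach number limits [12]. The main new step is Lemma 3, which acts as a substitute for Kelvin's circulation theorem and remains valid where the density vanishes.

## II. Model and methods

### A. Gross–Pitaevskii equation coupled with particles

Consider $N$ particles of masses $m_j>0$ in a periodic square of side $L$. We set $\hbar$, the boson mass and the bulk density to one, and measure lengths in a unit comparable to the particle size. The speed of sound is then $1/\xi$, and

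$$i\partial_t\psi=-\tfrac12\nabla^2\psi+\xi^{-2}\big(|\psi|^2-1+V_q\big)\psi,\qquad m_j\ddot q_j=\xi^{-2}\!\int|\psi|^2\,\nabla V(x-q_j),\tag{1}$$

where $V_q=\sum_jV(x-q_j)$. Rescaling $x$, $t$ and $m_j$ by $\xi$, $\xi^2$ and $\xi^2$ gives the equations of Ref. [3]. We omit their contact repulsion, since our particles do not touch.

We consider solutions with $\psi\in C_tH^2\cap C^1_tL^2$, which exist globally by the Brezis–Gallouët argument [13]. They conserve

$$E=\tfrac12\sum_j m_j|\dot q_j|^2+\int\Big[\tfrac12|\nabla\psi|^2+\frac{(|\psi|^2-1)^2}{2\xi^2}+\frac{V_q|\psi|^2}{\xi^2}\Big].$$

The current $\mathbf j=\mathrm{Im}(\bar\psi\nabla\psi)$ satisfies $\partial_t|\psi|^2+\nabla\cdot\mathbf j=0$. For a smooth divergence-free field $X$, the pressure drops out of the momentum balance, leaving

$$\frac{d}{dt}\int X\cdot\mathbf j=\int\Big[\partial_tX\cdot\mathbf j+\nabla X:\mathrm{Re}(\nabla\psi\otimes\nabla\bar\psi)-\xi^{-2}|\psi|^2X\cdot\nabla V_q\Big].\tag{2}$$

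### B. Parameters and density profile

Fix $\ell,\kappa>0$ and $0<a<R-\ell$. We assume that $V$ is smooth, radial and non-increasing, with $0\le V\le V_0$, and that

$$V=0\ \ (r\ge R-\ell),\qquad V(a)=1,\qquad |V(r)-1|\ge\kappa|r-a|\ \ (r\le R).\tag{3}$$

A Gaussian with $V_0>1$ and a smooth cutoff qualifies, and $a$ is its Thomas–Fermi radius. The potential may depend on $\xi$; for example, it may steepen into a step.

Around each particle we distinguish the core $r<a/2$ and the shell $a/2<r<R$. Let $\mathcal C$ and $\mathcal A$ be the unions of the cores and of the shells, and let $\mathcal B$ be the remaining bulk. The profile $\eta(r)$ is the non-negative radial minimiser of $\int[|\nabla\eta|^2+\xi^{-2}(\eta^2-1+V)^2]$ over one shell, subject to $\eta(R)=1$. It solves

$$\tfrac12\nabla^2\eta=\xi^{-2}(\eta^2-1+V)\eta,\qquad \eta'(a/2)=0,\qquad\eta(R)=1.\tag{4}$$

We extend it by constants into the core and the bulk, and set $\rho=\eta^2$. For several particles, $\eta$ and $\rho$ denote the products of the translated profiles, and $\rho_j$ is the $j$th factor of $\rho$.

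**Lemma 1.** *For small $\xi$ we have $0<\eta\le1$, $\eta'\ge0$ and $\eta'(R^-)\le Ce^{-c/\xi}$. For each small $\delta>0$, and $\xi$ small depending on $\delta$,*
$$\eta\ge c_\delta\ \ (r\ge a+\delta),\qquad \eta\le C_\delta e^{-c_\delta/\xi}\ \ (r\le a-\delta).$$
*If $V\to V_\infty$ in $L^2$ as $\xi\to0$, then $\rho\to(1-V_\infty)_+$ in $L^2$.*

Lemmas 1 and 2 are proved in Appendix A. Constants never depend on $\xi$ or on the details of $V$ beyond the parameters above.

### C. Finite-size Magnus force model

Give particle $j$ the circulation $\Gamma_j=2\pi n_j$, with $n_j\in\mathbb Z$ and $\sum n_j=0$. Write $(x_1,x_2)^\perp=(-x_2,x_1)$. Let $\omega_q=\sum_j\Gamma_j\varpi(x-q_j)$, where $\varpi$ is a smooth radial function of unit integral supported in $r<a/4$. Define

$$U^0=\nabla^\perp\Delta^{-1}\omega_q-\frac1{L^2}\sum_j\Gamma_jq_j^\perp+\frac{2\pi}{L}k_0,\qquad k_0\in\mathbb Z^2 \text{ fixed}.$$

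Outside the cores this is the point-vortex flow. Its constant part, the mean flow, quantises the circulations along the periods of the box, as in the appendix of Ref. [3]. Let $\mathcal U_q$ be the set of fields $U^0+\nabla\phi$ with $\phi$ periodic.

We call $z=(q,v)$ *admissible* if all distances between centres, periodic images included, are at least $2R+6\ell$, and if the speeds $|v_j|$ and the mean flow are at most a fixed number $v_*$.

Label the $2N$ coordinates by $\mu=(j,\alpha)$, and sum over repeated $\mu,\nu$. Let $\beta(r)$ be a smooth cutoff equal to 1 for $r\le R+\ell$ and to 0 for $r\ge R+2\ell$. Put

$$X_\mu=-\nabla^\perp\big[\beta(|x-q_j|)\,e_\alpha^\perp\cdot(x-q_j)\big],\qquad X_v=v_\mu X_\mu .$$

The field $X_\mu$ is divergence-free, equals $e_\alpha$ on particle $j$, and vanishes on the other particles. For $U\in\mathcal U_q$, the identity $\int\nabla^\perp S\cdot U=-\int S\,\omega_q$ gives

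$$\int X_\mu\cdot U=0,\qquad v_\nu\int\partial_{q_\nu}X_\mu\cdot U=\Gamma_j(v_j^\perp)_\alpha.\tag{5}$$

In particular $\int\rho X_v\cdot U=-\sum_jv_j\cdot\int(1-\rho_j)U$, which does not involve $\beta$. Define

$$\mathcal L(q,v)=\tfrac12\sum_jm_j|v_j|^2+\max_{U\in\mathcal U_q}\int\rho\,\big(X_v\cdot U-\tfrac12|U|^2\big).\tag{6}$$

From now on $U$ denotes the maximiser. It is characterised by the continuity equation

$$\nabla\cdot[\rho(U-X_v)]=0.\tag{7}$$

Thus $U(q,v)=U(q,0)+v_\mu\nabla\phi_\mu$, where $\nabla\cdot[\rho(\nabla\phi_\mu-X_\mu)]=0$. The momenta are

$$P_\mu=\frac{\partial\mathcal L}{\partial v_\mu}=m_jv_\mu+\int\rho X_\mu\cdot U .$$

We have $\partial P/\partial v=m+M$, where $m$ is the diagonal mass matrix and

$$M_{\mu\nu}=\int\rho\nabla\phi_\mu\cdot X_\nu=\int\rho\nabla\phi_\mu\cdot\nabla\phi_\nu$$

is positive semidefinite. The FMFM is

$$\dot q_j=v_j,\qquad \dot P_j=\Gamma_jv_j^\perp+\frac{\partial\mathcal L}{\partial q_j}.\tag{8}$$

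We abbreviate it as $\dot z=\mathcal F(z)$. The Magnus term does no work, so the model conserves

$$K=v\cdot P-\mathcal L=\tfrac12\sum_j m_j|v_j|^2+\tfrac12\int\rho|U|^2 .$$

To evaluate $\partial\mathcal L/\partial q_\mu$, displace $q_\mu$ and transport the trial fields in (6) as one-forms by the flow of $X_\mu$. This flow preserves area and circulations and moves each particle rigidly. It therefore carries $\rho$ and $\mathcal U_q$ to their displaced versions and leaves $\int(1-\rho_j)U$ unchanged. Only $\int\rho|U|^2$ varies, at the rate $-2\int\nabla X_\mu:U\otimes U$. Hence

$$\frac{\partial\mathcal L}{\partial q_\mu}=\int\nabla X_\mu:U\otimes U.\tag{9}$$

**Lemma 2.** *The following bounds hold uniformly for admissible $z$.*

*(i) $U$ is bounded. All its derivatives in $x$ and $z$ are bounded outside the discs $r<R+\ell/2$. All derivatives of $\mathcal L$, $K$ and $\mathcal F$ are bounded.*

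*(ii) Let $Y(x;z)$ be a smooth vector field with uniformly bounded derivatives, constant in $x$ on each disc $r\le R+\ell$. Then $Y=\nabla\chi+Z$, where $\nabla\cdot(\rho Z)=0$ and $|\chi|+|\nabla\chi|+|\partial_z\chi|\le C$.*

### D. Explicit force law and added mass

For $k\ge1$, let $F_k(r)$ be the regular solution of $(r\rho F')'=k^2\rho F/r$, normalised so that $F_k=r^k+\alpha_kr^{-k}$ for $r\ge R$. The function $s_k=rF_k'/(kF_k)$ equals 1 in the core and obeys

$$r(\rho s_k)'=k\rho(1-s_k^2).\tag{10}$$

Since $\rho'\ge0$, it stays in $(0,1]$. The polarisabilities therefore satisfy $0\le\alpha_k<R^{2k}$.

Identify vectors with complex numbers and put $\zeta=x-q_j=re^{i\theta}$. By (7), the potential of $U$ just outside particle $j$ is

$$n_j\theta+\mathrm{Re}\sum_{k\ge1}\big(b_k\zeta^k+\alpha_k\overline{b_k'}\,\zeta^{-k}\big),\qquad b_k'=b_k-\bar v_j\delta_{k1}.\tag{11}$$

The incident flow is $u_j=\nabla\,\mathrm{Re}\sum b_k\zeta^k$, and $u_j(q_j)=\bar b_1$.

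Apart from the translation $v_j$, only the mode $k=1$ contributes to $\int(1-\rho_j)U$. Over the disc $r<R$, the integral of $\partial_1(F_1\cos\theta)$ is $\pi RF_1(R)$. The integral of $\rho\,\partial_1(F_1\cos\theta)$ is $\pi R^2F_1'(R)$, by the equation for $F_1$. Their difference is $2\pi\alpha_1$, so

$$P_j=(m_j+m')v_j-2\pi\alpha_1u_j(q_j),\qquad m'=2\pi\alpha_1-m_d,\qquad m_d=\int(1-\rho_j).$$

Here $m'$ is the added mass and $m_d$ is the displaced mass.

The tensor $U\otimes U-\frac12|U|^2I$ is divergence-free in the bulk, so (9) is a Blasius integral. Its complex conjugate is $\frac i2\oint\bar U^2d\zeta$, and taking the residue gives

$$\frac{\partial\mathcal L}{\partial q_j}=-i\Gamma_j\bar b_1+2\pi\sum_{k\ge1}k(k+1)\alpha_kb_k'\bar b_{k+1}.$$

The $k=1$ term equals $2\pi\alpha_1(u_j-v_j)\cdot\nabla u_j$. Equation (8) thus becomes

$$\boxed{(m_j+m')\ddot q_j=\Gamma_j(\dot q_j-u_j)^\perp+(m'+m_d)\big(\partial_tu_j+u_j\cdot\nabla u_j\big)+2\pi\sum_{k\ge2}k(k+1)\alpha_kb_k\bar b_{k+1}}\tag{12}$$

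with $u_j$ and its derivatives evaluated at $q_j$. The first term on the right is the Magnus force. The second has the form of Taylor's force on a body in a non-uniform stream [14], which is used for untrapped GP particles in Ref. [4].

The added mass of a single profile can be found by quadrature. Write $s=s_1$. The function $r^2(1-\rho s)/(1+\rho s)$ vanishes at $r=0$ and equals $\alpha_1$ at $r=R$. Differentiating it with (10) and integrating back gives

$$m'=\int(1-\rho)\Big[\frac{2(1+\rho s^2)}{(1+\rho s)^2}-1\Big]d^2x.\tag{13}$$

Since $(1+\rho)(1+\rho s^2)-(1+\rho s)^2=\rho(1-s)^2$ and $0<s\le1$,

$$\frac1{1+\rho}\le\frac{1+\rho s^2}{(1+\rho s)^2}\le\frac1{1+\rho s}.$$

Equation (10) also gives $(r\rho s)'\ge\rho$, so that $\rho s\ge\tilde\rho(r):=r^{-1}\int_0^r\rho\,dr'$. Therefore

$$\int(1-\rho)\frac{1-\rho}{1+\rho}\,d^2x\ \le\ m'\ \le\ \int(1-\rho)\frac{1-\tilde\rho}{1+\tilde\rho}\,d^2x.\tag{14}$$

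For a hard disc both bounds equal $\pi a^2$. For a soft profile the upper bound is strictly below $m_d$, and it remains so as $\xi\to0$. The identification $m'=m_d$ made in Ref. [3] is thus an overestimate. For the Thomas–Fermi profile of $V=V_0e^{-r^2/2d_p^2}$, with the cutoff removed, (14) gives

$$2\pi d_p^2(\ln V_0+2\ln2-1)\le m'<2\pi d_p^2(\ln V_0+1).$$

With the parameters of Ref. [3] this reads $38.0\le m'<46.69$.

### E. Well-separated particles and the vortex–antivortex pair

Let the smallest distance $d$ between centres be large, with the particles fixed in size and mass, and let the speeds and the mean flow be $O(1/d)$. In the bulk, $U-U^0$ is the sum of the periodic multipoles whose singular parts appear in (11). Expanding about each centre gives

$$b_{j,k}=b^0_{j,k}+\sum_{i,l}T_{jk,il}\big(\alpha_l\overline{b'_{i,l}}\big),$$

where $b^0$ comes from $U^0$ and each $T_{jk,il}$ is real-linear. Derivative estimates for the periodic Green function give $|b^0_{j,k}|\le(C/d)^k$ and $|T_{jk,il}|\le(C/d)^{k+l}$. Each derivative in $q$ gains a further factor $C/d$.

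In the norm $\sup_{j,k}(2R)^k|b_{j,k}|$ this system is a contraction with constant $O(d^{-2})$. It follows that $b_{j,k}-b^0_{j,k}=O\big(d^{-2}(C/d)^k\big)$. Differentiating the system in time gives $\dot b_{j,1}=O(d^{-3}+d^{-2}|\dot v|)$. Equation (12) then yields $\dot v=O(1/d)$ and

$$(m_j+m')\ddot q_j=\Gamma_j(\dot q_j-u_j^0)^\perp+O(d^{-3}),\tag{15}$$

where $u^0_j$ is the point-vortex velocity at $q_j$. This is the MFM, up to the orientation convention for $\Gamma_j$ and with the corrected added mass. The retained terms are $O(1/d)$.

The next order is simple for a mirror-symmetric pair when periodic images are dropped. Let the upper particle have mass $m_0$, circulation $\Gamma$ and velocity $v$, and put $u^0=\Gamma/(2\pi d)$. Then

$$\bar b_1=u^0+\alpha_1(u^0-v)/d^2+O(d^{-5}),\qquad 2b_2=iu^0/d+O(d^{-4}),\qquad \dot d=2\,\mathrm{Im}\,v .$$

The fluid acceleration in (12) equals $d\bar b_1/dt+2\bar b_2(b_1-\bar v)$. Substituting gives

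$$\Big(m_0+m'+\frac{2\pi\alpha_1^2}{d^2}\Big)\dot v=i\Gamma\Big(1+\frac{2\alpha_1}{d^2}\Big)(v-u^0)+O(d^{-5}).$$

At this order the finite size changes the cycloid frequency but not the steady translation speed.

## III. Results

### A. Error bound

Given a solution of (1), define a velocity $v(t)$ by matching momenta:

$$P_\mu(q,v)=m_j\dot q_\mu+\int X_\mu\cdot\mathbf j.\tag{16}$$

This is uniquely solvable, because $P$ is affine in $v$ and $m+M>0$. With $U=U(q,v)$, set

$$y=\dot q-v,\qquad\varphi=\psi/\eta,\qquad\sigma=|\psi|^2-\rho,\qquad J=\mathbf j-|\psi|^2U .$$

We measure the distance from the model state by the excess energy

$$\mathcal E=\tfrac12\sum_jm_j|y_j|^2+\tfrac12\int\rho|(\nabla-iU)\varphi|^2+\frac1{2\xi^2}\int\sigma^2+\frac1{\xi^2}\int_{\mathcal C}(\rho-1+V_q)|\psi|^2.\tag{17}$$

All four terms are non-negative. Outside the discs $r<a/4$ we can write $U=\nabla\Theta$, with $e^{i\Theta}$ single-valued.

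**Theorem.** *There are constants $C,\varepsilon_0>0$, depending only on $N,L,m_j,n_j,a,R,\ell,\kappa,V_0,v_*$, with the following property. Let $(\psi,q)$ solve (1), and let $\hat z=(\hat q,\hat v)$ solve the FMFM with $\hat z(0)=(q(0),v(0))$. Suppose that on $[0,T]$ the model trajectory has distances at least $2R+7\ell$, and speeds and mean flow at most $v_*/2$. Put $\varepsilon=\xi^2+\mathcal E(0)$. If $\varepsilon e^{CT}\le\varepsilon_0$, then for $0\le t\le T$*

$$|q-\hat q|+|v-\hat v|+\mathcal E\le C\varepsilon e^{Ct}.\tag{18}$$

*Moreover, for a suitable additive constant in $\Theta$,*

$$|\dot q-\hat v|+\|\psi-e^{i\Theta}\|_{H^1(\mathcal B)}\le C\sqrt\varepsilon\,e^{Ct}.\tag{19}$$

Data with exponentially small $\mathcal E(0)$ exist for any separated positions and any velocities. Take $\psi=\eta e^{i\Theta}$ with the phase of $U(q,\dot q)$, cut it off inside the cores, and smooth it slightly. By Lemma 1, both $\mathcal E(0)$ and $v(0)-\dot q(0)$ are then exponentially small.

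For such data the position error is $O(\xi^2)$ on bounded time intervals, and it tends to zero up to times of order $\ln(1/\xi)$. Adding sound with excess energy $O(\xi^2)$ does not change the rate.

The proof occupies Secs. III B–D. We work on the largest interval on which $\mathcal E$ and $|z-\hat z|$ stay below a small fixed constant. On it $z$ is admissible, and (17) gives

$$|y|+\|J\|_{L^1}\le C\sqrt{\mathcal E},\qquad\|\sigma\|_{L^2}+\|\psi\|_{L^2(\mathcal C)}\le C\xi\sqrt{\mathcal E}.\tag{20}$$

Here we used $J=\rho\,\mathrm{Im}[\bar\varphi(\nabla-iU)\varphi]$. In terms of $J$, the matching condition (16) reads

$$m_jy_\mu+\int X_\mu\cdot J=-\int\sigma X_\mu\cdot U=O(\xi\sqrt{\mathcal E}).\tag{21}$$

Although $J$ is only of order $\sqrt{\mathcal E}$, its solenoidal part is much smaller.

**Lemma 3.** *For each $\tau>0$, if $\xi$ and $\mathcal E$ are small enough depending on $\tau$, then every bounded field $Z$ with $\nabla\cdot(\rho Z)=0$ satisfies*
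$$\Big|\int Z\cdot J\Big|\le\|Z\|_\infty(\tau\mathcal E+\xi^2).$$
*In addition, $\|\psi-e^{i\Theta}\|_{H^1(\mathcal B)}\le C\sqrt{\mathcal E}$ for a suitable constant in $\Theta$.*

The proof is in Appendix B.

### B. Energy balance

For any $h\in H^1$, integration by parts with (4) gives

$$\tfrac12\int|\nabla(\eta h)|^2=\tfrac12\int\rho|\nabla h|^2-\xi^{-2}\int_{\mathcal A}(\rho-1+V_q)\rho|h|^2+\tfrac12\eta'(R^-)\oint_{\partial\mathcal B}|h|^2.\tag{22}$$

Take $h=\varphi$. The boundary term is exponentially small, by Lemma 1 and the trace inequality in $\mathcal B$. We also use the identities

$$\tfrac12(|\psi|^2-1)^2+V_q|\psi|^2=\tfrac12\sigma^2+(\rho-1+V_q)|\psi|^2+\tfrac12(1-\rho^2),$$

$$\rho|\nabla\varphi|^2=\rho|(\nabla-iU)\varphi|^2+2U\cdot J+(\rho+\sigma)|U|^2 .$$

Since $\rho-1+V_q=0$ in $\mathcal B$, we obtain

$$E-E_*=K(z)+\mathcal E+\sum_jm_jv_j\cdot y_j+\int U\cdot J+\tfrac12\int\sigma|U|^2+O(e^{-c/\xi}),$$

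where $E_*=\frac1{2\xi^2}\int(1-\rho^2)$ does not depend on $q$.

By (21), the two terms linear in $y$ and $J$ sum to $\int(U-X_v)\cdot J+O(\xi\sqrt{\mathcal E})$. By (7) and Lemma 2, Lemma 3 applies to $Z=U-X_v$. Fixing $\tau$ small enough gives

$$|E-E_*-K(z)-\mathcal E|\le\tfrac14\mathcal E+C\xi^2.\tag{23}$$

### C. Momentum balance and removal of sound

Apply (2) with $X=X_\mu$. The last term there equals $-m_j\ddot q_\mu$, so (16) gives

$$\dot P_\mu=\int\nabla X_\mu:\mathrm{Re}(\nabla\psi\otimes\nabla\bar\psi)+\dot q_\nu\int\partial_{q_\nu}X_\mu\cdot\mathbf j.$$

Both integrands are supported in the bulk, where $\rho=1$. There $\mathbf j=(1+\sigma)U+J$ and

$$\mathrm{Re}(\nabla\psi\otimes\nabla\bar\psi)=(1+\sigma)U\otimes U+U\otimes J+J\otimes U+O\big(|(\nabla-iU)\varphi|^2\big).$$

Using (5), (9) and (20), we find

$$\dot P_\mu=\frac{\partial\mathcal L}{\partial q_\mu}+\Gamma_j(\dot q_j^\perp)_\alpha+\int Y_\mu\cdot J+O(\mathcal E+\xi^2),\tag{24}$$

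where $Y_\mu=(\nabla X_\mu+\nabla X_\mu^{T})U+v_\nu\partial_{q_\nu}X_\mu$. In particular $\dot P$ is bounded, and hence so is $\dot z$.

Equation (24) differs from the FMFM by terms linear in $y$ and $J$. We now show that these are time derivatives, up to second-order errors. Write $A\approx0$ if

$$A=\dot\lambda_1+\lambda_2,\qquad|\lambda_1|\le C\xi\sqrt{\mathcal E},\qquad|\lambda_2|\le C(\mathcal E+\xi^2).$$

Because $\dot z$ is bounded, this property survives multiplication by any function of $z$ that is bounded together with its gradient.

Let $Y=\nabla\chi+Z$ be as in Lemma 2(ii). The GP continuity equation, the relation $\partial_t\rho=-\nabla\cdot(\rho X_{\dot q})$ and (7) give

$$\partial_t\sigma+\nabla\cdot(J+\sigma U)=\nabla\cdot(\rho X_y).$$

Multiply by $\chi$ and integrate, and treat $\int Z\cdot J$ with Lemma 3. The result is

$$\int Y\cdot J=\frac d{dt}\int\chi\sigma+\int\rho\nabla\chi\cdot X_y+O(\mathcal E+\xi^2),\tag{25}$$

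where $|\int\chi\sigma|\le C\xi\sqrt{\mathcal E}$.

First take $Y=X_\mu$, for which $\chi=\phi_\mu$. Equations (21) and (25) give $(m+M)y\approx0$, and so $y\approx0$. Next take $Y=Y_\mu$, which is allowed by Lemma 2(i). Since $y\approx0$, (25) gives $\int Y_\mu\cdot J\approx0$. Finally, insert $\dot q=v+y$ and $\dot P=(\partial P/\partial q)\dot q+(m+M)\dot v$ into (24), and solve for $\dot v$. We conclude that

$$\dot z-\mathcal F(z)\approx0.\tag{26}$$

### D. Closing the estimate

The model conserves $K$, so $\nabla K\cdot\mathcal F=0$. Equation (26) then gives $dK(z)/dt\approx0$, that is,

$$|K(z(t))-K(z(0))|\le C\xi\big(\sqrt{\mathcal E(t)}+\sqrt{\mathcal E(0)}\big)+C\int_0^t(\mathcal E+\xi^2).$$

Combine this with (23) and the conservation of $E$, and absorb $C\xi\sqrt{\mathcal E(t)}$ by Young's inequality. This gives

$$\mathcal E(t)+\xi^2\le C\varepsilon+C\int_0^t(\mathcal E+\xi^2).$$

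By Gronwall's lemma, $\mathcal E+\xi^2\le C\varepsilon e^{Ct}$. Integrating (26) and using the Lipschitz bound on $\mathcal F$ now gives

$$|z-\hat z|(t)\le C\varepsilon e^{Ct}+C\int_0^t|z-\hat z|.$$

A second use of Gronwall's lemma proves (18), with a larger $C$. If $\varepsilon_0$ is small, $\mathcal E$ and $|z-\hat z|$ remain strictly below the constant that defined our time interval. That interval is therefore all of $[0,T]$. The bound (19) follows from (20) and Lemma 3. ∎

### E. Hard particles and multiply charged vortices

The theorem uses the profile (4), which depends on $\xi$. It also implies convergence to a fixed model. Suppose that $V\to V_\infty$ in $L^2$, and put $\rho_\infty=(1-V_\infty)_+$.

The maximisers in (6) are uniformly bounded, so replacing $\rho$ by $\rho_\infty$ changes their value by $O(\|\rho-\rho_\infty\|_{L^1})$. The same holds for any fixed smooth trial field. Hence $\mathcal L$ converges pointwise to the supremum (6) formed with $\rho_\infty$. By Lemma 2(i) and the Arzelà–Ascoli theorem, all its derivatives converge too.

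If $z(0)$ converges and $\mathcal E(0)\to0$, the GP trajectories therefore converge to those of the model with density $\rho_\infty$, for as long as the latter stay separated as in the theorem. When $V$ steepens to a step of height greater than one, this limit is the classical Kirchhoff system for rigid discs with circulation in a perfect fluid.

No restriction has been placed on the size of the integers $n_j$. By (19), the wave function in the bulk stays close to a phase that winds $n_j$ times around particle $j$. Multiply charged vortices thus remain on sufficiently large particles, as was seen numerically for charge two in Ref. [3].

## IV. Conclusions

We have proved that particles carrying quantised circulation in a two-dimensional GP superfluid obey the force law (12), with an error of order $\xi^2$ in their positions. The trapping of the vortices is part of the conclusion. The Magnus force model of Ref. [3] follows at large separation, with a relative force error of order $(R/d)^2$, once its added mass is replaced by (13).

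The result has limits. The potentials must be cut off, and the analysis stops before their supports touch, so it does not describe annihilation. Free vortices and three-dimensional flows are not covered. We have not evaluated the constants, which depend on $L/R$, and so we do not claim that particles only a few healing lengths wide fall within the theorem. Nor have we proved that the exponent 2 is optimal.

## Appendix A: Density profile and potential flows

*Proof of Lemma 1.* A minimiser exists by the direct method. Replacing it by $\min(|\eta|,1)$ shows that $0\le\eta\le1$, and uniqueness for the differential equation (4) excludes zeros. In particular $\eta'(R^-)\ge0$.

Suppose that $\eta'<0$ on a maximal interval. Then $\eta'$ vanishes at both ends, and $\eta^2-1+V$ decreases strictly across the interval. By (4) this quantity is non-positive at the left end, so $r\eta'$ is strictly decreasing throughout. This contradicts $\eta'=0$ at the right end, so $\eta'\ge0$.

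If $\rho(a+\delta)\le\kappa\delta/4$, then $-\nabla^2\eta\ge\frac12\kappa\delta\xi^{-2}\eta$ on $a+\delta/2<r<a+\delta$. Testing against the first Dirichlet eigenfunction of this annulus gives a contradiction for small $\xi$. This proves the lower bound.

For the exponential bounds, use the variable $p=\ln r$. On $a/2<r<a-\delta/2$ we have $\eta_{pp}\ge c_\delta^2\xi^{-2}\eta$ and $\eta_p\ge0$. Comparison with a hyperbolic cosine, together with $\eta\le1$, bounds $\eta(a-\delta)$. On $R-\ell<r<R$, the function $h=1-\eta$ satisfies $h_{pp}\ge c^2\xi^{-2}h$, $h(R)=0$ and $h\le1$. Comparison with a hyperbolic sine bounds $\eta'(R^-)$.

Finally,
$$(\rho-1+V)^2\ge[\rho-(1-V)_+]^2+(V-1)_+^2 .$$
Comparing the minimiser with smooth approximations of $(1-V_\infty)_+^{1/2}$ gives the $L^2$ convergence. ∎

*Proof of Lemma 2.* We start with (ii). Solve $\nabla\cdot(\rho\nabla\chi)=\nabla\cdot(\rho Y)$, with $\chi$ of zero mean on $\mathcal B$. Then $\int\rho|\nabla\chi|^2\le\int\rho|Y|^2$. Since $\rho=1$ in $\mathcal B$, interior regularity bounds all derivatives of $\chi$ outside the discs of radius $S=R+\ell/2$.

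Inside such a disc, $\chi-Y\cdot(x-q_j)$ solves the homogeneous equation. It is therefore a series in the modes $F_{|k|}(r)e^{ik\theta}/F_{|k|}(S)$, with $F_0=1$. Its coefficients decay rapidly and uniformly, because the data on $r=S$ are uniformly smooth. For $k\ge1$ we have $0<s_k\le1$, and $F_k\propto r^k$ in the core. Hence

$$|\nabla(F_ke^{ik\theta})|\le2kF_k(r)/r\le4kF_k(S)/a .$$

Summing the series bounds $\nabla\chi$ and $\chi$.

To treat the dependence on $z$, locally fix the particle positions by area-preserving diffeomorphisms that depend smoothly on $q$ and are translations on the discs $r\le R+\ell$. The equation becomes $\nabla\cdot(\rho B\nabla\chi)=\nabla\cdot(\rho\tilde Y)$. Here $\rho$ is fixed, and $B$ is a smooth, uniformly elliptic matrix equal to the identity on those discs. The preceding estimates apply to this equation as well.

Differentiating in $z$ gives the same equation for $\partial_z\chi$, with the field $\partial_z\tilde Y-(\partial_zB)\nabla\chi$ on the right. This field is again uniformly smooth and constant on the discs. By induction, all $z$-derivatives are bounded in $W^{1,\infty}$ in the fixed coordinates, and are uniformly smooth away from the discs $r<S$. Returning to the original coordinates proves (ii).

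For (i), note that near each particle $U^0$ is an axisymmetric azimuthal field plus the gradient of a harmonic function $h_j$. Replace $U^0$ by $U^0-\nabla\sum_j\beta(|x-q_j|)h_j$, which also lies in $\mathcal U_q$. The azimuthal fields do not contribute to the divergence in (7) on the discs, so (7) is a problem of the type just solved. The bounds on $U$ follow. Those on $\mathcal L$ and $K$ follow by writing their integrals in the fixed coordinates. Those on $\mathcal F$ then follow from $m+M\ge\min_jm_j$. ∎

## Appendix B: Proof of Lemma 3

Let $\Omega$ be the box with the discs $r\le a/4$ removed, and put $w=e^{-i\Theta}\varphi$ on $\Omega$. Then

$$\int_\Omega\rho|\nabla w|^2\le2\mathcal E,\qquad J=\rho\,\mathrm{Im}(\bar w\nabla w).$$

Choose the constant in $\Theta$ so that the mean $w_0$ of $w$ over $\mathcal B$ is real and non-negative. Write $w=w_0+f+ig$ with $f,g$ real.

*Step 1: a weighted Sobolev inequality.* For $0<p<1$, the set $\Omega_p=\Omega\cap\{\rho>p\}$ is the box minus discs with radii in $[a/4,R]$, because the profile is monotone. The Poincaré–Sobolev inequality holds on these sets with a common constant. Since $\rho=\int_0^1\mathbf 1_{\Omega_p}dp$ on $\Omega$, Minkowski's inequality gives

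$$\|\rho(f^2+g^2)\|_{L^2(\Omega)}\le\int_0^1\|w-w_0\|^2_{L^4(\Omega_p)}dp\le C\int_\Omega\rho|\nabla w|^2\le C\mathcal E.\tag{B1}$$

Now $\sigma=\rho(w_0^2-1+2w_0f+f^2+g^2)$. Integrating this over $\mathcal B$, and then solving it for $\rho f$, gives

$$|w_0-1|+\|\rho f\|_{L^2(\Omega)}\le C(\xi\sqrt{\mathcal E}+\mathcal E).\tag{B2}$$

Together with (B1), this proves the $H^1(\mathcal B)$ bound.

*Step 2: the amplitude perturbation is small.* Fix a small $\delta>0$. We estimate $\eta f$ in three zones. Outside the discs $r<a+\delta$, Lemma 1 and (B2) give $\|\eta f\|_2\le C_\delta(\xi\sqrt{\mathcal E}+\mathcal E)$. On the annuli $|r-a|\le\delta$, Hölder's inequality and (B1) give $\|\eta f\|_2\le C\delta^{1/4}\sqrt{\mathcal E}$.

For the inner zone, let $\beta_\delta$ be a cutoff equal to 1 for $r\le a-\delta$ and to 0 for $r\ge a-\delta/2$. Apply (22) to $h=\beta_\delta|\varphi|$. The left side is non-negative, the boundary term vanishes, and $\rho-1+V_q\ge\kappa\delta/2$ on the support of $h$. Therefore

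$$\frac{\kappa\delta}{2\xi^2}\int_{\mathcal A}\beta_\delta^2|\psi|^2\le\int\rho\big|\nabla|\varphi|\big|^2+\int|\nabla\beta_\delta|^2|\psi|^2\le C_\delta(\mathcal E+e^{-c_\delta/\xi}).$$

The last step uses $|\nabla|\varphi||\le|(\nabla-iU)\varphi|$, the bound $|\psi|\le w_0\eta+\eta|f+ig|$, Lemma 1 and (B1). In the cores $\psi$ is controlled by (20). Since $|\eta f|\le|\psi|+w_0\eta$, the three zones together give

$$\|\eta f\|_{L^2(\Omega)}\le\big[C\delta^{1/4}+C_\delta(\xi+\sqrt{\mathcal E})\big]\sqrt{\mathcal E}+C_\delta e^{-c_\delta/\xi}.\tag{B3}$$

*Step 3: the pairing with $Z$.* Let $\gamma$ be a smooth cutoff supported in $\Omega$ and equal to 1 outside $\mathcal C$. By (20), the part $\int(1-\gamma)Z\cdot J$ is at most $C\|Z\|_\infty\xi\mathcal E$ in size. For the remaining part, use

$$\mathrm{Im}(\bar w\nabla w)=\nabla[(w_0-f)g]+2f\nabla g$$

and $\nabla\cdot(\rho Z)=0$ to obtain

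$$\int\gamma Z\cdot J=-\int\rho\,(w_0-f)\,g\,Z\cdot\nabla\gamma+2\int\gamma\rho f\,Z\cdot\nabla g .$$

The first integrand is supported in $\mathcal C$, where $|\eta g|\le|\psi|$ and $|\eta(w_0-f)|\le|\psi|+2w_0\eta$. Its integral is thus at most $C\|Z\|_\infty(\xi^2\mathcal E+e^{-c/\xi})$. The second integral is at most $C\|Z\|_\infty\|\eta f\|_2\sqrt{\mathcal E}$. By (B3), the lemma follows on choosing first $\delta$, and then $\xi$ and $\mathcal E$, small enough. ∎
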